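\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pw}{\mathcal{P}W_\pi}
\newcommand{\he}{\mathcal{H}(E)}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ospan}{\overline{\operatorname{Span}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy
\title[Hereditary completeness up to a one-dimensional defect]
{A short proof of hereditary completeness \\ up to a one-dimensional defect \\
for systems of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov, Belov and Borichev proved that every complete and minimal system of
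exponentials on an interval is hereditarily complete up to a one-dimensional
defect. We give a short proof of this theorem. Its main point is that a compact
operator cannot be a nonzero multiple of the identity on an infinite-dimensional
subspace. The proof applies equally to de Branges spaces whose phase function
has bounded derivative. We also recover the density condition which excludes
the defect, and we show that the defect does occur by an example in which the
annihilating functional is given by a formula.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Hereditary completeness}
Let $\{x_n\}_{n\in I}$ be an {\it exact}, that is, complete and minimal, system
in a Hilbert space, and let $\{x_n'\}_{n\in I}$ be its biorthogonal system.
Each partition $I=I_1\cup I_2$ produces a {\it mixed system}
$\{x_n'\}_{n\in I_1}\cup\{x_n\}_{n\in I_2}$. The dimension of its orthogonal
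complement is called its {\it defect}. If all these defects vanish, then
$\{x_n\}$ is called {\it hereditarily complete}. For the eigenvectors of
a compact operator this property is closely tied to spectral synthesis,
see Markus \cite{markus}.

\subsection{Systems of exponentials}
After a rescaling, we may work on the interval $(-\pi,\pi)$. The Fourier
transform maps $L^2(-\pi,\pi)$ unitarily onto the Paley--Wiener space $\pw$,
and it sends exponentials to multiples of the reproducing kernels
$$
K_\lambda(z)=\frac{\sin\pi(z-\overline\lambda)}{\pi(z-\overline\lambda)},
\qquad \lambda\in\CC.
$$
If $\{K_\lambda\}_{\lambda\in\Lambda}$ is exact, we write
$\{g_\lambda\}_{\lambda\in\Lambda}$ for the biorthogonal system, so that
$g_\lambda(\mu)=\delta_{\lambda\mu}$ for $\lambda,\mu\in\Lambda$.
Young \cite{young} showed that $\{g_\lambda\}$ is complete. Our main purpose is
to give a short proof of the following theorem of Baranov, Belov and Borichev
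\cite[Theorem 1.1]{bbb}.

\begin{theorem}
\label{main1}
Let $\Lambda\subset\CC$, and let $\{K_\lambda\}_{\lambda\in\Lambda}$ be exact
in $\pw$. Then, whatever the partition $\Lambda=\Lambda_1\cup\Lambda_2$,
the mixed system
\begin{equation}
\label{syst}
\{g_\lambda\}_{\lambda\in\Lambda_1}\cup\{K_\lambda\}_{\lambda\in\Lambda_2}
\end{equation}
has defect at most one.
\end{theorem}

The proof is contained in Section \ref{prelim} and Subsection \ref{core}.
We also give short proofs of the two results on exponentials which accompany
this theorem in \cite{bbb}. The first says that a defect can appear only
if $\Lambda_1$ is sparse. Denote by $n_r(X)$ the number of points of $X$ in the
disc $\{|z|\le r\}$.

\begin{theorem}
\label{main2}
Under the assumptions of Theorem \ref{main1}, if the system \eqref{syst} is
incomplete, then $\sum_{\lambda\in\Lambda_1}(1+|\lambda|)^{-1}<\infty$.
In particular, $n_r(\Lambda_1)=o(r)$ as $r\to\infty$.
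\end{theorem}

The last assertion is \cite[Theorem 1.2]{bbb}. The second result,
\cite[Theorem 1.3]{bbb}, says that Theorem \ref{main1} is sharp.

\begin{theorem}
\label{main3}
For some $\Lambda\subset\RR$ the system $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$
is exact in $L^2(-\pi,\pi)$ without being hereditarily complete.
\end{theorem}

\subsection{De Branges spaces}
Our proof of Theorem \ref{main1} uses so little about $\pw$ that it also gives
\cite[Theorem 1.4]{bbb}. The definitions are recalled in Section \ref{secdeb}.

\begin{theorem}
\label{main4}
Theorem \ref{main1} remains true if $\pw$ is replaced by a de Branges space
$\he$ whose phase function $\varphi$ satisfies $\varphi'\in L^\infty(\RR)$.
\end{theorem}

The other results of \cite{bbb} on de Branges spaces are not considered here.
Without a restriction on the space, the defect can even be infinite \cite{bbb2}.

\subsection{Relation to earlier proofs}
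The proof of Theorem \ref{main1} in \cite{bbb}, the only one known to us,
factors the generating function of $\Lambda$ and encodes each vector orthogonal
to \eqref{syst} by a pair of entire functions. Growth estimates and indicator
diagrams are used to make these functions real. Their zeros are then compared
with two different translates of $\ZZ$. In de Branges spaces, Krein's theorem and
a Carleson-type embedding are needed as well. We replace all these steps by two
observations: a certain integral operator is compact, and the functions
$g_\lambda$, $\lambda\in\Lambda_1$, are its eigenvectors with one and the
same eigenvalue.

Several ingredients have appeared before. The difference quotient in
\eqref{defT} is a standard object of de Branges' theory \cite{br}. Integrals of
the same form are used in \cite[Section 4]{gabor}, together with lattice
expansions, to prove the Fock space analogue of Theorem \ref{main1}. A discrete
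form of Proposition \ref{key} with $f=h$ is implicit in \cite{bbb} and is written
out in \cite[Section 4]{bbk}. Division by zeros and the domain of multiplication
by $z$ are applied to synthesis problems in \cite{bb}. Deducing from orthogonality
relations that zeros are real and separated is a classical device; for
Paley--Wiener spaces see, e.g., \cite{bcos}.

Further examples of nonhereditary completeness were given in \cite{bbk} and,
in other spaces, in \cite{gabor,sem}. As in those papers, we move a lacunary
sequence of zeros of a suitable function and exhibit two non-orthogonal vectors.
A function with power decay times a Cauchy transform with lacunary poles
also appears in \cite{sem}. In all these constructions, and in that of
\cite{bbb}, a vector is found by solving an infinite system of equations.
In Section \ref{secex} there is no system to solve.

We write $U\lesssim V$ if $U/V$ is bounded in the range under consideration, and
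$U\asymp V$ if $V/U$ is bounded too. Unless marked otherwise, norms and
inner products are those of $L^2(\RR)$.

\section{Preliminaries}
\label{prelim}

Let $H^2(\CC_\pm)$ be the Hardy spaces in the upper and lower half-planes.
The proof of Theorem \ref{main1} uses three textbook facts (see, e.g.,
\cite{levin}).

\begin{itemize}
\item[(A)] An entire function $F$ lies in $\pw$ if and only if
$e^{\pm i\pi z}F\in H^2(\CC_\pm)$ for both choices of the sign. In this case
$|F(z)|\le e^{\pi|\ima z|}\|F\|$.
\item[(B)] If $F\in\pw$ and $F(a)=0$, then $F/(z-a)\in\pw$.
\item[(C)] For $v\in L^2(\RR)$, the Cauchy transform
$$
\Ca v(w)=\int_\RR\frac{v(x)}{x-w}\,dx
$$
belongs to $H^2(\CC_+)$ and to $H^2(\CC_-)$, with norms at most $2\pi\|v\|$.
\end{itemize}

Let $\{K_\lambda\}_{\lambda\in\Lambda}$ be exact. Completeness means that only
the zero element of $\pw$ vanishes on $\Lambda$. Hence, an element of $\pw$ which
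vanishes on $\Lambda\setminus\{\lambda\}$ is a multiple of $g_\lambda$.

Fix $\lambda_0\in\Lambda$ and define the {\it generating function}
$G=(z-\lambda_0)g_{\lambda_0}$. It vanishes on $\Lambda$. For a zero $a$ of $G$
put $G_a=G/(z-a)$. By (B),
\begin{equation}
\label{div}
G_a=G_{\lambda_0}+(a-\lambda_0)\frac{G_{\lambda_0}}{z-a}\in\pw,
\qquad a\ne\lambda_0 .
\end{equation}
Thus, $G_\lambda$ is a nonzero multiple of $g_\lambda$ for every
$\lambda\in\Lambda$. Also, $G$ has no zero $a\notin\Lambda$, since $G_a$ would
then vanish on $\Lambda$.

Given a partition $\Lambda=\Lambda_1\cup\Lambda_2$, put
$$
M=\{F\in\pw:\ F|_{\Lambda_2}=0\},\qquad
N=\ospan\{G_\lambda:\ \lambda\in\Lambda_1\}.
$$
Then $N\subset M$, and the orthogonal complement to \eqref{syst} is $M\ominus N$.
If $\Lambda_1$ is finite, then every $F\in M$ equals
$\sum_{\lambda\in\Lambda_1}F(\lambda)g_\lambda$, so $M=N$. We therefore assume
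from now on that $\Lambda_1$ is infinite. Then $\dim N=\infty$.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

\subsection{The bound for the defect}
\label{core}
Given $f,h\in\pw$, define an operator $T$ by
\begin{equation}
\label{defT}
(Tg)(w)=\int_\RR\frac{f(x)g(w)-f(w)g(x)}{x-w}\,\overline{h(x)}\,dx,
\qquad g\in\pw,\ w\in\CC.
\end{equation}

\begin{lemma}
\label{compact}
$T$ is a compact operator on $\pw$.
\end{lemma}

\begin{proof}
The integrand is entire in $w$, and the integral converges locally uniformly
in $w$. So $Tg$ is entire. Off the real line,
\begin{equation}
\label{cauchy}
Tg=g\,\Ca(f\overline h)-f\,\Ca(g\overline h).
\end{equation}
By (A), the functions $e^{\pm i\pi z}f$ and $e^{\pm i\pi z}g$ are bounded in
$\CC_\pm$, and $f\overline h,\,g\overline h\in L^2(\RR)$. By (C),
$e^{\pm i\pi z}Tg\in H^2(\CC_\pm)$, that is, $Tg\in\pw$. Let $u\in L^2(\RR)$ be
the boundary function of $\Ca(f\overline h)$ from $\CC_+$. Then \eqref{cauchy} gives
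\begin{equation}
\label{norm}
\|Tg\|\le\|gu\|+2\pi\|f\|_{L^\infty(\RR)}\|gh\|.
\end{equation}
If $g_n\to0$ weakly in $\pw$, then $g_n\to0$ pointwise, and the $g_n$ are
uniformly bounded on $\RR$ by (A). By \eqref{norm} and dominated convergence,
$\|Tg_n\|\to0$.
\end{proof}

\begin{proposition}
\label{key}
If $f\in M$ and $h\perp N$, then $T$ vanishes on $N$.
\end{proposition}

\begin{proof}
Let $\lambda\in\Lambda_1$. Since $w-\lambda=(x-\lambda)-(x-w)$, we have
$$
(w-\lambda)\,\frac{f(x)G_\lambda(w)-f(w)G_\lambda(x)}{x-w}
=\frac{f(x)G(w)-f(w)G(x)}{x-w}+f(w)G_\lambda(x).
$$
Integrating against $\overline h$ and using $(G_\lambda,h)=0$, we get
$$
(w-\lambda)(TG_\lambda)(w)=\Phi(w),\quad\text{where}\quad
\Phi(w)=\int_\RR\frac{f(x)G(w)-f(w)G(x)}{x-w}\,\overline{h(x)}\,dx .
$$
The function $\Phi$ does not depend on $\lambda\in\Lambda_1$, so this identity
shows that it vanishes on all of $\Lambda_1$. It also vanishes on $\Lambda_2$,
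because $f$ and $G$ do. Thus, $TG_\lambda=\Phi/(z-\lambda)$ is an element of
$\pw$ which vanishes on $\Lambda\setminus\{\lambda\}$, and so
$TG_\lambda=cG_\lambda$ for some $c\in\CC$. The constant $c=\Phi/G$ is the same
for all $\lambda\in\Lambda_1$. Hence, $T=cI$ on $N$. Since $T$ is compact and
$\dim N=\infty$, we have $c=0$.
\end{proof}

\begin{corollary}
\label{smooth}
If $F\in M$ and $zF\in\pw$, then $F\in N$.
\end{corollary}

\begin{proof}
Take $a\notin\Lambda$ and $\lambda\in\Lambda_1$, and put $f=(z-a)F\in M$.
For every $h\in\pw$ orthogonal to $N$, Proposition \ref{key} gives
$0=(TG_\lambda)(a)=G_\lambda(a)\,(F,h)$, while $G_\lambda(a)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix a nonreal point $a\notin\Lambda$. If $\dim(M\ominus N)\ge2$, then some
nonzero $h\in M\ominus N$ vanishes at $a$. The function $F=h/(z-a)$ lies in $M$,
and $zF=h+aF\in\pw$. By Corollary \ref{smooth}, $F\in N$, and so $(F,h)=0$. But
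$$
\ima\,(F,h)=\ima\int_\RR\frac{|h(x)|^2}{x-a}\,dx
=(\ima a)\int_\RR\frac{|h(x)|^2}{|x-a|^2}\,dx\ne0 .
$$
This contradiction proves the theorem.
\end{proof}

Note that Corollary \ref{smooth} with $\Lambda_2=\emptyset$ also gives Young's
theorem, because the functions $F$ with $zF\in\pw$ are dense in $\pw$.

\subsection{Proof of Theorem \ref{main2}}
Here and in Section \ref{secex} we use two more consequences of Plancherel's
theorem. For every $\alpha\in\RR$ the kernels $K_x$, $x\in\alpha+\ZZ$, form an
orthonormal basis of $\pw$. Also, $e^{-\pi}\|F\|\le\|F(\cdot+i)\|\le e^{\pi}\|F\|$
for $F\in\pw$. In particular, if $s$ is a real zero of $F$, then
\begin{equation}
\label{shift}
\Big\|\frac{F}{z-s}\Big\|^2\le
e^{2\pi}\int_\RR\frac{|F(x+i)|^2}{(x-s)^2+1}\,dx\le e^{4\pi}\|F\|^2 .
\end{equation}

Let $0\ne h\in M\ominus N$, and put $u=\Ca(|h|^2)$. Since
$|x-w|\le(1+|x|)|w|$ for $|w|\ge1$,
\begin{equation}
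\label{below}
|u(w)|\ge|\ima w|\int_\RR\frac{|h(x)|^2}{|x-w|^2}\,dx
\gtrsim\frac{|\ima w|}{|w|^2},\qquad |w|\ge1,\ w\notin\RR .
\end{equation}
Let $Z$ be the sequence of zeros of $h$, listed with multiplicities, from which
one copy of each point of $\Lambda_2$ has been removed. For $s\in Z$ put
$h_s=h/(z-s)$.
\medskip

\noindent
{\bf Step 1: $\sum_{s\in Z}(1+|s|)^{-1}<\infty$.}
(This was obtained in \cite[Section 5.3]{bbb} from Krein's spectral shift formula.)
Let $s$ and $t$ be two entries of $Z$. Corollary \ref{smooth} applies to $h_s$
and to $h_s/(z-t)$, so
\begin{equation}
\label{orth}
\int_\RR\frac{|h(x)|^2}{x-s}\,dx=0,\qquad
\int_\RR\frac{|h(x)|^2}{(x-s)(x-t)}\,dx=0 .
\end{equation}
By the first relation, $Z\subset\RR$. The second then says that $h_s\perp h_t$.
If $|s-t|<1$, then some translate $\alpha+\ZZ$ misses the closed interval with
endpoints $s$ and $t$, and
$$
(h_s,h_t)=\sum_{x\in\alpha+\ZZ}\frac{|h(x)|^2}{(x-s)(x-t)}>0 .
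$$
Hence, $|s-t|\ge1$. Summing the first inequality in \eqref{shift} over $s\in Z$,
we see that $\sum_s\|h_s\|^2<\infty$. On the other hand, partial fractions and
\eqref{orth} give $\big(h/(x-i),h_s\big)=u(i)/(i-s)$, where $u(i)\ne0$.
By Bessel's inequality in $L^2(\RR)$,
$$
\sum_{s\in Z}\frac1{(1+s^2)\|h_s\|^2}<\infty .
$$
The claim now follows from the Cauchy--Schwarz inequality.
\medskip

\noindent
{\bf Step 2: from $Z$ to $\Lambda_1$.}
Fix $\lambda\in\Lambda_1$ and consider the meromorphic function $q=G_\lambda/h$.
By Proposition \ref{key} with $f=h$ and by \eqref{cauchy}, we have
$q=\Ca(G_\lambda\overline h)/u$ off the real line. The numerator is at most
$\|G_\lambda\|\,\|h\|/|\ima w|$ in modulus, so \eqref{below} gives
$$
|q(re^{i\theta})|\lesssim(\sin\theta)^{-2},\qquad r\ge1 .
$$
Thus, the means of $\log|q|$ over the circles $|w|=r\ge1$ are bounded above.
In the disc $|w|\le t$, the number of zeros of $q$ minus the number of poles is
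$n_t(\Lambda_1\setminus\{\lambda\})-n_t(Z)$. By Jensen's formula,
$$
\int_1^r\frac{n_t(\Lambda_1\setminus\{\lambda\})}{t}\,dt
\le C+\int_1^r\frac{n_t(Z)}{t}\,dt,\qquad r\ge1 .
$$
Integrating against $r^{-2}\,dr$ over $(1,\infty)$, we obtain
$$
\sum_{\mu\in\Lambda_1\setminus\{\lambda\}}\frac1{\max(1,|\mu|)}
\le C+\sum_{s\in Z}\frac1{\max(1,|s|)}<\infty .
$$
Finally, $n_r(\Lambda_1)/r\le\int_r^\infty n_t(\Lambda_1)\,t^{-2}\,dt\to0$
as $r\to\infty$. \qed

\section{An explicit nonhereditarily complete system}
\label{secex}

This section contains the proof of Theorem \ref{main3}. Put
$$
f(z)=\frac1{\Gamma(1-z)\,\Gamma(z+3/4)} .
$$
The zeros of $f$ are simple and form the set
$Z_f=\{1,2,\dots\}\cup\{-\frac34,-\frac74,\dots\}$.
By the reflection formula and Stirling's formula, for $|z|\ge1$,
\begin{equation}
\label{stir}
|f(z)|\asymp|z|^{-3/4}
\begin{cases}
|\sin\pi z|, & \rea z\ge0,\\
|\sin\pi(z+3/4)|, & \rea z\le0 .
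\end{cases}
\end{equation}
Hence, $f\in\pw$ and $|f'(n)|\asymp n^{-3/4}$ for integers $n\ge1$.
Let $\rho_k=16^k$, $k\ge1$, and
$$
m(z)=b+\sum_{k\ge1}\frac{\rho_k^{3/4}}{\rho_k-z},\qquad G=fm .
$$
Here $b>0$ is chosen so that $m$ has no zeros in $Z_f$, which excludes only
countably many values. We have $\ima m\ne0$ off $\RR$ and $m'>0$ on
$\RR\setminus\{\rho_k\}$. So the zeros of $m$ are real and simple, and there is
one between any two consecutive poles. Thus, $G$ is entire, its zeros are real
and simple, and they form the set $\Lambda=\Lambda_1\cup\Lambda_2$, where
$$
\Lambda_1=\{\lambda:\ m(\lambda)=0\},\qquad \Lambda_2=Z_f\setminus\{\rho_k\}_{k\ge1}.
$$

\noindent
{\bf Minimality.}
Put $f_k=f/(z-\rho_k)$. For $\lambda\in\Lambda_1$,
\begin{equation}
\label{series}
G_\lambda(z)=f(z)\,\frac{m(z)-m(\lambda)}{z-\lambda}
=\sum_{k\ge1}\frac{\rho_k^{3/4}}{\lambda-\rho_k}\,f_k(z).
\end{equation}
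The norms $\|f_k\|$ are bounded by \eqref{shift}, so the series converges
in $\pw$. By \eqref{div} with $\lambda_0\in\Lambda_1$, we get $G_\lambda\in\pw$
for all $\lambda\in\Lambda$. The functions $G_\lambda/G'(\lambda)$ are
biorthogonal to $\{K_\lambda\}_{\lambda\in\Lambda}$, and so this system is minimal.
\medskip

\noindent
{\bf Completeness.}
Let $F\in\pw$ vanish on $\Lambda$, so that $F/G$ is entire. On the circles
$|z|=4\rho_j+\frac12$ we have $|z-\rho_k|\ge\rho_k/2$ for all $k$. By dominated
convergence, $m\to b$ uniformly on these circles as $j\to\infty$. The circles stay
at distance at least $\frac14$ from the zeros of both sines in \eqref{stir}.
Hence, on them $|G(z)|\gtrsim|z|^{-3/4}e^{\pi|\ima z|}$ for large $j$, and
$|F/G|\lesssim|z|^{3/4}$ by (A). By Cauchy's inequalities, $F/G$ is constant.
Since $F(\rho_k)\to0$, while $|G(\rho_k)|=\rho_k^{3/4}|f'(\rho_k)|\asymp1$,
this constant is zero.
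\medskip

\noindent
{\bf The defect.}
Since $\rho_k|f'(\rho_k)|\asymp2^k$, the formula
$$
L(F)=\frac{F(0)}{f(0)}+\sum_{k\ge1}\frac{F(\rho_k)}{\rho_kf'(\rho_k)}
$$
defines a bounded functional on $\pw$. We have
$$
L(f)=1,\qquad L(f_k)=-\frac1{\rho_k}+\frac1{\rho_k}=0,\quad k\ge1 .
$$
By \eqref{series}, $L$ vanishes on $N$. Hence, $f\in M\setminus N$, and the
system \eqref{syst} is incomplete. \qed

\section{Extension to de Branges spaces}
\label{secdeb}

Write $E^*(z)=\overline{E(\overline z)}$, and let $E$ be an entire function
without real zeros such that $|E|>|E^*|$ in $\CC_+$. The de Branges space $\he$
consists of the entire functions $F$ with $F/E\in H^2(\CC_+)$ and
$F/E^*\in H^2(\CC_-)$. Its norm is $\|F\|_E=\|F/E\|$. The phase function
$\varphi$ is a continuous branch of $-\arg E$ on $\RR$. The space $\he$ has
property (B), and its reproducing kernels satisfy
$\|K_x\|_E^2=|E(x)|^2\varphi'(x)/\pi$ for $x\in\RR$; see \cite{br}.

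\begin{proof}[Proof of Theorem \ref{main4}]
Since $\varphi'$ is bounded, $|F/E|=|F/E^*|\lesssim\|F\|_E$ on $\RR$ for
$F\in\he$. An $H^2$ function is the Poisson integral of its boundary values, so
the same bound holds for $F/E$ in $\CC_+$ and for $F/E^*$ in $\CC_-$. This is
property (A), with $1/E$ and $1/E^*$ in place of $e^{i\pi z}$ and $e^{-i\pi z}$.

Now replace $dx$ by $|E(x)|^{-2}dx$ in the integrals of Subsection \ref{core}.
Formula \eqref{cauchy} becomes
$$
Tg=g\,\Ca\big(f\overline h\,|E|^{-2}\big)-f\,\Ca\big(g\overline h\,|E|^{-2}\big),
$$
and both densities are in $L^2(\RR)$. Hence, $Tg\in\he$, and \eqref{norm} holds
with $Tg$, $f$, $g$, $h$ divided by $E$ and with $u$ the boundary function of the
first Cauchy transform. Compactness of $T$ follows as before.
Section \ref{prelim}, Proposition \ref{key}, Corollary \ref{smooth} and the proof
of Theorem \ref{main1} need no other change.
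\end{proof}

\end{document}
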